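\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Poincar\'e isomorphism in $K$-theory\\ on arbitrary stratified manifolds}
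\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazaikinskii, Savin, and Sternin identified the $K$-homology of a manifold with edges with the $K$-theory of an algebra of Toeplitz operators. They assumed even dimensions, $\spin^c$-structures, and the vanishing of a family index. We remove these assumptions and allow any number of strata. For every compact stratified manifold, we construct an iterated Toeplitz algebra and an explicit Dirac type operator with compact resolvent, and we prove that this operator gives Poincar\'e duality in equivariant $KK$-theory. If the manifold is oriented and has no strata of codimension one, then the algebra can be replaced by a unital corner.
\end{abstract}

\section{Introduction}

On a closed $\spin^c$-manifold, twisting the Dirac operator by vector bundles identifies $K$-theory with $K$-homology. Nazaikinskii, Savin, and Sternin \cite{NSS} found a counterpart of this fact for the space $\cM$ obtained from a manifold $M$ by collapsing the fibers $\Omega$ of a bundle $\partial M\to X$. They extended $C(M)$ by families of Toeplitz operators on the fibers and proved that twisted Dirac operators map the $K_0$-group of the resulting algebra isomorphically onto $K^0(C(\cM))$. Their theorem requires a single singular stratum, even-dimensional $M$ and $X$, $\spin^c$-structures on $M$, $X$, and $\Omega$, and the condition
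\begin{equation}\label{old}
\ind D_\Omega=0\in K^1(X).
\end{equation}

We show that none of these restrictions is needed. Let $\cM$ be any compact stratified manifold, possibly with nonorientable strata and with an action of a compact Lie group $G$. We construct a tower of Toeplitz extensions
$$
\cA=\cA_k\longrightarrow\cA_{k-1}\longrightarrow\dots\longrightarrow\cA_0,
$$
one for each singular stratum, and a self-adjoint operator $\cD$ that has compact resolvent and bounded commutators with a dense subalgebra of $\cA$. Our main result (Theorem~\ref{main}) is that $\cD$ induces isomorphisms
\begin{equation}\label{new}
KK^G_*(N,N'\otimes\cA)\longrightarrow KK^G_{*+\nu}(N\otimes C(\cM),N')
\end{equation}
for all separable $G$-$C^*$-algebras $N$ and $N'$. The shift $\nu$ can be prescribed. If the regular part of $\cM$ has an equivariant $\spin^c$-structure, then one can take $\nu=\dim M$ and $\cA_0=C(M)$, where $M$ is the resolution of $\cM$. Condition \eqref{old} turns out to govern only whether the unit of $C(M)$ lifts to a projection. Proposition~\ref{obst} solves this lifting problem in any depth when $M$ is oriented and there are no strata of codimension one. It also shows that the obstruction can then always be removed by twisting the Dirac operator.

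There are two difficulties. Without \eqref{old}, the fibers carry no continuous family of Hardy spaces, and on even-dimensional fibers there are no Hardy spaces at all. We overcome this by doubling the Dirac operator and adding at most two real parameters. Next, in higher depth the links are singular, so that the Toeplitz operators at one stratum must be made from the operator constructed for the preceding strata. We therefore need a construction that can be iterated. Instead of imposing boundary conditions, we couple the Dirac operator to the Hardy spaces on a cylindrical end.

Other duals of $C(\cM)$ are known. Debord and Lescure \cite{DL} proved that the $C^*$-algebra of a noncommutative tangent space is dual to $C(\cM)$, and $K_*(\cM)$ was described by symbols of elliptic pseudodifferential operators in \cite{NSS2,DLR}. These results generalize the isomorphism $K^*(T^*M)\simeq K_*(M)$. Since duals are unique, our algebra is nonequivariantly $KK$-equivalent, up to a shift, to that of \cite{DL}. What is new here is the Toeplitz--Dirac form of the duality in full generality, its realization by an explicit spectral triple, and the unital model. Equivariant duality for smooth manifolds is developed in \cite{Kas88,EEK,EM}, and an extension to stratified manifolds is suggested in the introduction to \cite{EM}. Under the assumptions of \cite{NSS}, our algebra is Morita equivalent to theirs (Example~\ref{edge}), so that \eqref{new} includes an isomorphism between the same two groups. We do not compare our cycles with their boundary value problems.

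Several tools are borrowed. The doubling of an operator is due to Connes \cite{Con}, and the Bott--Dirac oscillator is that of \cite{Kas80,HKT}. Face-by-face modifications of Dirac operators on cylindrical ends occur in \cite{Bun}, and spectral triples for a single Toeplitz extension were studied, for other purposes, in \cite{CI}. The final five lemma argument follows \cite{NSS,DL}.

\section{Geometry}

\paragraph{Stratified manifolds.}
Let $M=M_0$ be a compact $n$-manifold with corners. Suppose that its boundary hypersurfaces are embedded and are distributed among sets $Y_1,\dots,Y_k$, each of which is a disjoint (possibly empty) union of hypersurfaces. Let $\pi_j\colon Y_j\to M_j$ be smooth bundles with nonempty fibers over compact manifolds with corners. For $1\le i<j$, we require that
$$
Y_i\cap Y_j=\pi_i^{-1}(Y_{ij}),\qquad \pi_j=\pi_{ij}\circ\pi_i\quad\text{on }Y_i\cap Y_j.
$$
Here the $Y_{ij}$, $j>i$, are disjoint unions of boundary hypersurfaces of $M_i$ that together make up $\partial M_i$, and the $\pi_{ij}\colon Y_{ij}\to M_j$ are smooth bundles, possibly with empty fibers. Put $Y_{0j}=Y_j$ and $\pi_{0j}=\pi_j$.

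\begin{definition}
The \emph{stratified manifold} $\cM$ is the quotient of $M$ in which every fiber of every $\pi_j$ is collapsed to a point. Its \emph{strata} are the manifolds $S_j=M_j\setminus\partial M_j$.
\end{definition}

Every compact smoothly stratified pseudomanifold, with strata of codimension one allowed, has this form; see \cite{ALMP} and \cite[Sec.~1]{DLR}. There are natural maps $M_j\to\cM$, and the sets $\cM_j=S_0\cup\dots\cup S_j$ are open. We assume that $G$ acts smoothly on the $M_j$ and preserves this structure. All choices below are $G$-invariant.

\paragraph{1. Collars and metrics.}
Choose collars of the $Y_{ij}$ in $M_i$, with outward coordinates $r_j\in(-1,0]$ and commuting vector fields $\partial/\partial r_j$, such that $\pi_{ij}$ is independent of $r_l$ for $i<l<j$ and commutes with translations in $r_l$ for $l>j$ (see \cite[Lemma~1.4]{DLR} and \cite{AM}). Choose metrics on the $M_i$ that are products in the collars and make every $\pi_{ij}$ a Riemannian submersion. These conditions on the dual metrics are convex, so such metrics can be patched together by descending induction on $i$. A hat, as in $\widehat M_i$, means that cylindrical ends have been attached, so that each $r_j$ ranges over $(-1,\infty)$.

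\paragraph{2. Parameter bundles and the Dirac operator.}
Fix a Euclidean space $U$ of dimension $\nu$ with the trivial $G$-action. For $0\le j\le k$, choose a flat Euclidean bundle $V_j\to M_j$ such that
$$
\Xi_j=T^*M_j\oplus V_j\oplus U
$$
has even rank, together with an orientation of $\Xi_j$. This is always possible: take $V_j=\det T^*M_j$ or $V_j=\det T^*M_j\oplus\R$, according to parity. If $M_j$ is invariantly oriented and $\dim M_j+\nu$ is even, then one can take $V_j=0$. Points of $V_j$ are written as $(x,\lambda)$.

Let $E$ be a graded Hermitian bundle on $M$ with an odd self-adjoint Clifford multiplication $c(\xi)$, $\xi\in T^*M\oplus U$, $c(\xi)^2=|\xi|^2$, and an even unitary connection $\nabla$. All of these are translation invariant in the collars. Sections are treated as half-densities. The Dirac operator $D$ is obtained from $-ic\circ\nabla$ by taking the symmetric part and averaging over the compact group generated by the maps $D\mapsto-c(u)Dc(u)$, $u\in U$, $|u|=1$. This changes only zero-order terms and makes $D$ anticommute with $c(U)$.

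The grading of any space is denoted by $\gamma$, and odd operators on different factors of a graded tensor product $\gt$ anticommute. On the complexified exterior algebra $\bigwedge V_j$, put $c(v)=v\wedge{}+\iota_v$ and $\widehat c(v)=i(\iota_v-v\wedge{})$. The oscillator
$$
B_j=-i\sum_a c(e_a)\frac{\partial}{\partial\lambda_a}+\widehat c(\lambda)
$$
acts in the fibers of the flat Hilbert bundle $\cO_{j,x}=L^2(V_{j,x},\bigwedge V_{j,x})$. Its square is $-\sum\partial^2/\partial\lambda_a^2+|\lambda|^2$ plus a constant matrix. Its kernel is the trivial even line bundle spanned by $e^{-|\lambda|^2/2}$, and we write $\cO_j=\C\oplus\cO_j'$.

Put $\Xi_0'=\Xi_0$ and $\Xi_j'=\R\,dr_j\oplus\Xi_j$ for $j\ge1$. On a graded Clifford module over $\Xi_j'$, an oriented orthonormal basis defines the self-adjoint involution $\omega=i^{[m/2]}c(e_1)\dotsm c(e_m)$. An operator between such modules is \emph{Clifford-linear} if it is even and commutes with $c(\Xi_j')$. In particular,
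$$
P_0=\tfrac12(1+\gamma\omega)
$$
is a Clifford-linear projection in $E\gt\bigwedge V_0$. We choose $E$ so that $P_0$ vanishes nowhere; for example, $E=\bigwedge(T^*M\oplus U)$ always works. The objects chosen so far will be called the \emph{data} on $M$.

\paragraph{3. Links.}
For $j\ge1$ and $x\in\widehat M_j$, the link $L_x=\pi_j^{-1}(x)$ is a manifold of the same kind as $M$, with faces $L_x\cap Y_i$ and bases $\pi_{ij}^{-1}(x)$, $i<j$. It inherits data in which $U$ is replaced by
$$
U_x=\R\,dr_j\oplus T_x^*M_j\oplus U.
$$
With this convention, the bundles $\Xi_i$ for $L_x$ are the restrictions of those for $M$, and a link of $L_x$ is a link of $M$ with the same data.

A local trivialization of the bundle of links is \emph{admissible} if it respects the faces, their fibrations, the collars, the flat bundles $V_i$, and the graded Hermitian bundle $E$ with its product structure in the collars. In such a trivialization, the links form a smooth family of data on one manifold, in which only the metrics, $c$, and $\nabla$ vary. Horizontal lifts are transitive under composition of Riemannian submersions. Hence parallel transport along horizontal lifts of coordinate lines gives admissible trivializations. If the coordinate $x^a$ is used last, then the covariant derivative $\nabla_a$ along the lift of $\partial/\partial x^a$ becomes $\partial/\partial x^a$, up to a zero-order term.

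\section{Toeplitz algebras and Dirac operators}

By induction on $j=0,\dots,k$, and for all data at once, we construct
\begin{itemize}
\item a graded Hilbert space $H_j=L^2(W_j,\cE_j)$;
\item an odd operator $\cD_j$ in $H_j$ anticommuting with $c(U)$;
\item a $C^*$-algebra $\cA_j$ with a representation $\varrho_j$ in $H_j$ by even operators commuting with $c(U)$.
\end{itemize}
For $j=k$, the subscript is omitted. Step $j$ uses step $j-1$, including Proposition~\ref{fin} below, both for $M$ and for the links $L_x$, $x\in M_j$. For these links, step $j-1$ is the last one.

The manifold $W_j$ will be the disjoint union of the products $\R^I\times\widehat Y_I$, where $I\subset\{1,\dots,j\}$, $Y_I=\bigcap_{i\in I}Y_i$, and $Y_\varnothing=M$. On each of them, $\cE_j$ will be the tensor product of $E$ by a flat Hilbert bundle, so that $D$ acts on its sections. The following \emph{product property} is preserved at each step, because the new terms depend only on the data on the links and a link of a link is a link.

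\begin{itemize}
\item[(P)] For $l>j$, the end $\{r_l>-1\}$ of $W_j$ is a bundle over $(-1,\infty)\times\widehat M_l$ with fibers $W_j(L_x)$. The operator $\cD_j-D$ acts along the fibers and is equal to $\cD_j(L_x)-D(L_x)$ there. Each $a\in\cA_j$ has restrictions $a_x\in\cA_j(L_x)$. The operator $\varrho_j(a)$ acts along the fibers and is equal to $\varrho_j(a_x)$ for $r_l\ge0$.
\end{itemize}

\paragraph{1. The dual algebra.}
At step $j$ we use a bundle $\cH$ of graded Clifford modules over $\Xi_j'$ and nonzero Clifford-linear projections $P_j(x,\lambda)$ in $\cH_x$. For $j=0$, these are $\cH=E\gt\bigwedge V_0$ and the projection $P_0$ above.

Let $j\ge1$, and let $\mu=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ act on $\C^{1|1}$. Put
$$
\cH_x=H(L_x)\gt\C^{1|1}\gt\textstyle\bigwedge V_{j,x},\qquad
R(x,\lambda)=\cD(L_x)+\mu+\widehat c(\lambda).
$$
The operator $R$ anticommutes with $c(\Xi_j')$ and is invertible, since
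\begin{equation}\label{square}
R^2=\cD(L_x)^2+1+|\lambda|^2.
\end{equation}
The rank of $\Xi_j'$ is odd. Therefore, $\epsilon=i\gamma\omega$ is an odd self-adjoint involution that anticommutes with $c(\Xi_j')$ and commutes with $R$ and with all Clifford-linear operators. We obtain Clifford-linear operators
$$
A=\epsilon R,\qquad \Lambda=|A|,\qquad P_j=\tfrac12(1+A\Lambda^{-1}).
$$
The matrix $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ on $\C^{1|1}$ anticommutes with $A$, and so $P_j\ne0$. The range of $P_j$ is our Hardy space.

For every $j\ge0$, let $I_j$ be the algebra of continuous families $K(x,\lambda)$ on $V_j$ that vanish at infinity and consist of compact Clifford-linear operators on $\im P_j(x,\lambda)$. Such operators are extended by zero on $\ker P_j$. On $\im P_j$, the operators $\gamma$ and $c(\Xi_j')$ generate a full matrix algebra. Hence each fiber of $I_j$ is the algebra of all compact operators on the corresponding multiplicity space.

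Set $\cA_0=I_0$. For $a\in\cA_{j-1}$, let $\widetilde a(x)$ be the Clifford-linear operator $(\varrho(a_x)\oplus0)\otimes1$ in $\cH_x$, and set
\begin{equation}\label{algebra}
\cA_j=\{(a,T)\mid a\in\cA_{j-1},\ T-P_j\widetilde aP_j\in I_j\}.
\end{equation}
We shall see that $[P_j,\widetilde a]$ is a continuous family of compact operators vanishing at infinity. Thus \eqref{algebra} is a $C^*$-algebra, and the extension
\begin{equation}\label{ext}
0\to I_j\longrightarrow\cA_j\longrightarrow\cA_{j-1}\to0
\end{equation}
has the equivariant completely positive contractive section $a\mapsto(a,P_j\widetilde aP_j)$. An element of $\cA_j$ is a tuple $(a^0,\dots,a^j)$ of families on $V_0,\dots,V_j$. It is restricted to links componentwise, and it is extended to the ends $r_l\ge0$ so as to be independent of $r_l$.

\begin{example}\label{edge}
Suppose that $M$ has a $\spin^c$-structure. Take $\nu\equiv n\pmod 2$ and $V_0=0$, and let $E$ be the spinor bundle of $T^*M\oplus U$ graded by $\omega$. Then $\cA_0=C(M)$. In the situation of \cite{NSS}, we can also take $U=0$ and $V_1=0$. For a suitable orientation of $X$, the operator $A$ acts on the multiplicity space $L^2(\Omega,S_\Omega)\otimes\C^2$ as
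$$
\begin{pmatrix}D_\Omega&1\\1&-D_\Omega\end{pmatrix}
$$
up to zero-order terms. If \eqref{old} holds, then there is a continuous family $\Pi_+$ of Hardy projections, and $P_1\equiv\Pi_+\oplus(1-\Pi_+)$ modulo compact families. Consider all pairs $(f,T)$ such that $T\equiv\Pi_+f\Pi_+\oplus0$ modulo continuous compact families. The corner of this algebra cut out by $(1,P_1)$ is $\cA$, and the corner cut out by $(1,\Pi_+\oplus0)$ is the $C^*$-algebra of \cite{NSS}. Both corners are full, so they are Morita equivalent.
\end{example}

\paragraph{2. The Dirac operator coupled to the Hardy spaces.}
For $j=0$, put
$$
W_0=\widehat M,\qquad \cE_0=E\gt\cO_0,\qquad \cD_0=D+B_0.
$$
The algebra $\cA_0$ acts on $H_0=L^2(\widehat V_0,\cH)$ by multiplication.

Let $j\ge1$. Write $r=r_j$, $P=P_j$, and $\widetilde\cE=\cE_{j-1}\gt\C^{1|1}$, and let $Z=\{r=0\}\subset W_{j-1}$. We add a full cylinder to $W_{j-1}$:
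\begin{equation}\label{space}
H_j=L^2(W_{j-1},\widetilde\cE)\oplus L^2\bigl(\R\times Z,\widetilde\cE\gt\cO_j'\bigr)\oplus L^2\bigl(\R\times Z,\widetilde\cE\gt\cO_j\bigr).
\end{equation}
The last summand is the space of $\cH$-valued functions of $y=(x,\lambda,r)\in\widehat V_j\times\R$. Define
$$
\varrho_j(a,T)=(\varrho_{j-1}(a)\oplus0)\oplus\widetilde a\oplus T,
$$
where the last two operators are independent of $r$. The second makes sense because $\widetilde a$ acts trivially on the factor $\cO_j$.

Over $r>-1$, the first two summands in \eqref{space} combine into sections of $\widetilde\cE\gt\cO_j$. By (P), the operator $\cD_{j-1}$ extends from this end to $\R\times Z$ by translations, and
\begin{equation}\label{split}
\cD_{j-1}+\mu+B_j=D^h+R,\qquad D^h=-i\sum_a c(dy^a)\nabla_a+\text{an endomorphism}.
\end{equation}
Fix smooth functions $h\ge0$ and $\theta$ on $\R$ such that $h(r)=0$ for $|r|\le1$, $h(r)=|r|$ for $|r|\ge2$, $\theta(r)=0$ for $r\le1/2$, and $\theta(r)=\pi/2$ for $r\ge1$. On $(\cH\oplus\cH)$-valued functions of $y$, consider the model operator
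\begin{equation}\label{model}
\cD^{\rm mod}=D^h+\epsilon\Lambda J(r)+h(r)\Phi(r),
\end{equation}
where, with the convention $\sgn0=0$,
$$
J=2\begin{pmatrix}\cos^2\theta&\cos\theta\sin\theta\\ \cos\theta\sin\theta&\sin^2\theta\end{pmatrix}P-1,
\qquad
\Phi=\begin{cases}\epsilon J,&r>0,\\ \sgn B_j\oplus(-\epsilon),&r\le0.\end{cases}
$$
Note that $J^2=1$. As $r$ grows, the positive subspace of $J$ turns from the Hardy space in the first copy of $\cH$ to that in the second. For $r\le1/2$,
\begin{equation}\label{left}
\cD^{\rm mod}=(\cD_{j-1}+\mu+B_j+h\sgn B_j)\oplus\bigl(D^h-\epsilon(\Lambda+h)\bigr).
\end{equation}
In this region, the operator preserves the splitting $\cO_j=\C\oplus\cO_j'$ in the first copy and is equal to $\cD_{j-1}+\mu$ on the summand $\C$. Hence we can define $\cD_j$ as $\cD_{j-1}+\mu$ on $W_{j-1}\setminus\{r\ge1/2\}$ and as $\cD^{\rm mod}$ on the end $\{r>0\}$ of $W_{j-1}$ together with the new cylinder. Everything is natural in the data and hence $G$-equivariant.

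\paragraph{3. Self-adjointness and commutators.}
Consider the operator
$$
\Theta=1+\nabla^*\nabla+\sum_{i=0}^jB_i^2+\sum_{i=1}^jh(r_i)^2
$$
in $H_j$. Here $B_i$ is zero on the parts of $W_j$ whose coefficients do not involve $\cO_i$, and $h(r_i)$ is zero where $r_i$ is undefined. Let $H^s$, $s\in\R$, be the scale with norms $\|u\|_s=\|\Theta^{s/2}u\|$. For integer $s\ge0$, these are the usual weighted Sobolev norms, in which each of $\nabla$, $|B_i|$, and $h(r_i)$ counts as one derivative. For $j=k$, the function $\sum h(r_i)^2$ is proper, and the embedding $H^1\subset H^0$ is compact. Let $\Op^m$ be the Fr\'echet space of operators bounded from $H^s$ to $H^{s-m}$ for all $s$. A self-adjoint operator $\Lambda\ge1$ \emph{generates the scale} if its powers define the same spaces with equivalent norms.

In $\cH_x$, we use the $\lambda$-dependent scale defined by $\Theta^v=\Theta(L_x)+|\lambda|^2$. A family $X(x,\lambda)$ has \emph{order} $m$ if, in every admissible trivialization, it is a smooth $\Op^m$-valued function and all its derivatives (including $X$ itself) have order $m$ in this scale uniformly in $\lambda$ and locally uniformly in $x$.

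An element of $I_j$ is \emph{smooth} if it has order $-\infty$ (for $j=0$, if it is a smooth section), is compactly supported in $\lambda$, and is independent of $r_l$ near $r_l=0$ for $l>j$. An element $(a,T)\in\cA_j$ is smooth if so are $a$ and $T-P_j\widetilde aP_j$. Smooth dependence on additional parameters is defined by the same recursion. Smooth elements are dense in $\cA_j$.

\begin{proposition}\label{fin}
The following assertions hold for each $j$.
\begin{enumerate}
\item[(a)] $\cD_j\in\Op^1$ and $[\Theta,\cD_j]\in\Op^2$.
\item[(b)] $\cD_j$ is self-adjoint on $H^1$, and $(1+\cD_j^2)^{1/2}$ generates the scale.
\item[(c)] If $a\in\cA_j$ is smooth, then $\varrho_j(a)$ and $[\cD_j,\varrho_j(a)]$ belong to $\Op^0$.
\item[(d)] If the data and $a$ depend smoothly on parameters, then so do the operators in {\rm(a)} and {\rm(c)}, in the classes indicated, and the norm equivalences in {\rm(b)} are locally uniform.
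\end{enumerate}
In particular, $\cD=\cD_k$ has compact resolvent.
\end{proposition}

The next lemma takes the place of a pseudodifferential calculus on the links.

\begin{lemma}\label{calc}
{\rm(i)} If $\Lambda$ and $\Lambda'$ generate the scale and $Y\in\Op^m$, then the equation $\Lambda X+X\Lambda'=Y$ has a unique solution $X=\cS Y$ of finite order. The map $\cS\colon\Op^m\to\Op^{m-1}$ is continuous, with bounds depending only on the norm equivalences.

{\rm(ii)} Let $Q\in\Op^1$ be symmetric, let $[\Theta,Q]\in\Op^2$, and let
\begin{equation}\label{apriori}
\|u\|_1\le C(\|Qu\|+\|u\|),\qquad u\in H^\infty.
\end{equation}
Then $Q$ is self-adjoint on $H^1$ and $(1+Q^2)^{1/2}$ generates the scale, with constants depending only on those in the hypotheses.

{\rm(iii)} Let $A$ be a self-adjoint family of order $1$ such that $\Lambda=|A|\ge1$ generates the scale uniformly in $\lambda$ and locally uniformly in $x$. Then $F=A\Lambda^{-1}$ has order $0$. If $X$ has finite order and $[A,X]$ has order $m$, then $[F,X]$ has order $m-1$.
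\end{lemma}

\begin{proof}
(i) Differentiating $e^{-t\Lambda}Xe^{-t\Lambda'}$, we see that the unique solution is $X=\int_0^\infty e^{-t\Lambda}Ye^{-t\Lambda'}dt$. Since $\int_0^\infty\|\Lambda^{1/2}e^{-t\Lambda}u\|^2dt=\|u\|^2/2$, the Cauchy--Schwarz inequality gives
$$
|(Xu,v)|\le C\int_0^\infty\|e^{-t\Lambda'}u\|_{s+1/2}\,\|e^{-t\Lambda}v\|_{m-s-1/2}\,dt\le C'\|u\|_s\|v\|_{m-1-s}.
$$

(ii) Let $N=\Theta^{1/2}$. The commutator $X=[N,Q]$ satisfies $NX+XN=[\Theta,Q]$ and so belongs to $\Op^1$ by (i). Applying \eqref{apriori} to $N^su$, we obtain $\|u\|_{s+1}\le C_s(\|Qu\|_s+\|u\|_s)$ for integer $s\ge0$ and $u\in H^{s+1}$. Put $N_t=(1+tN)^{-1}$. The operators $[Q,N_t]=tN_t[N,Q]N_t$ are bounded in $\Op^0$ as $t\to0$. Thus, if $u,Qu\in H^s$, then $N_tu$ is bounded in $H^{s+1}$, and hence $u\in H^{s+1}$. For $s=0$, this proves self-adjointness. By induction, $\Dom Q^s=H^s$, and interpolation and duality cover all real $s$.

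(iii) Let $A$ and $A'$ be two members of the family, and put $Y=AX-XA'$. A direct computation gives $\Lambda(FX-XF')+(FX-XF')\Lambda'=Y-FYF'$, that is,
\begin{equation}\label{sylv}
FX-XF'=\cS(Y-FYF').
\end{equation}
The operators $F$ are bounded in $\Op^0$, because $F$ commutes with $\Lambda$. Taking $X=1$, we find that $F$ is Lipschitz in $\Op^0$. Whenever $F$ is of class $C^p$, so is $\Lambda=FA$, and then $\cS$ preserves the class $C^p$. Indeed, $\cS_1-\cS_2=\cS_1(\cS_2^{-1}-\cS_1^{-1})\cS_2$, and $\cS^{-1}$ is linear in $(\Lambda,\Lambda')$. Passing to the limit in difference quotients in \eqref{sylv}, we obtain
$$
\partial F=\cS\bigl(\partial A-F(\partial A)F\bigr),
$$
and so $F$ is of class $C^{p+1}$. All bounds are uniform in $\lambda$, since the scales for $\lambda$ and $\lambda'$ are uniformly equivalent if $|\lambda-\lambda'|\le1$. The last assertion is \eqref{sylv} with $A'=A$.
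\end{proof}

\begin{proof}[Proof of Proposition~\ref{fin}]
By Lemma~\ref{calc}(ii), assertion (b) follows from (a) and estimate \eqref{apriori} for $Q=\cD_j$. For $j=0$, we have $\cD_0^2\equiv\Theta$ modulo $\Op^1$. This gives (a) and \eqref{apriori}, while (c) and (d) are clear.

Let $j\ge1$. Take a function $\phi$ on $W_{j-1}$ that is equal to $1$ outside $\{r>1/8\}$, vanishes for $r\ge3/8$, and depends only on $r$ in between. Extend it by zero to the new cylinder. Then
$$
\cD_j=(\cD_{j-1}+\mu)\phi+\cD^{\rm mod}(1-\phi).
$$
The function $\phi$ commutes with $\varrho_j$, and $[\cD_j,\phi]\in\Op^0$, $[\Theta,\phi]\in\Op^1$. The inductive hypothesis applies on the support of $\phi$. It remains to treat $\cD^{\rm mod}$ and the representation $\widetilde a\oplus T$ on the full cylinder. In doing so, we need \eqref{apriori} only for sections whose $\C$-component in the first copy vanishes for $r<0$.

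\paragraph{A. Families on the links.}
By \eqref{square} and the inductive hypothesis for the links, $A$ satisfies the assumptions of Lemma~\ref{calc}(iii). Moreover, $[A,\Theta^v]$ has order $2$, and $\widetilde a$ and $[A,\widetilde a]$ have order $0$ for smooth $a\in\cA_{j-1}$. Since $\Lambda=A(2P-1)$, we obtain the orders
\begin{equation}\label{orders}
\begin{array}{c|cccccc}
\text{family}&P&\Lambda&[\Theta^v,P]&[\Theta^v,\Lambda]&[P,\widetilde a]&[\Lambda,\widetilde a]\\ \hline
\text{order}&0&1&1&2&-1&0
\end{array}
\end{equation}
A family of order $-1$ is norm continuous, consists of compact operators, and is $O(|\lambda|^{-1})$ at infinity. By density, this justifies \eqref{algebra}.

For integer $s\ge0$, the $H^s$-norm on the cylinder is equivalent to the sum of the norms $\|h^p(\Theta^v)^{t/2}\partial_y^\alpha u\|$, $p+t+|\alpha|\le s$, taken in finitely many admissible trivializations that are translation invariant on the ends of $\widehat M_j$. Our families are translation invariant on these ends as well. By the Leibniz rule, duality, and interpolation, a family $X$ of integer order $m\ge0$ therefore belongs to $\Op^m$ on the cylinder. Using a trivialization in which $\nabla_a$ is a partial derivative, we see that the same is true of $[\nabla_a,X]$ over a coordinate patch. If $X$ is Clifford-linear, then it follows that
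\begin{equation}\label{hor}
[D^h,X]\in\Op^m,\qquad D^h\epsilon X+\epsilon XD^h\in\Op^m.
\end{equation}

\paragraph{B. Proof of (a).}
The inclusion $\cD^{\rm mod}\in\Op^1$ is now clear. Let $\Delta^h=\sum\nabla_a^*g^{ab}\nabla_b$ be the horizontal Laplacian in the variables $y$. Modulo $\Op^1$,
\begin{equation}\label{lapl}
\Theta\equiv\Delta^h+\Theta^v+h^2,\qquad (D^h)^2\equiv\Delta^h.
\end{equation}
We have $[\Theta,D^h]\in\Op^2$, because $\Theta$ has scalar leading part and $D^h$ commutes with $B_i^2$ for $i<j$. If $X$ is one of $\epsilon$, $P$, $\Lambda$ and $m$ is its order, then $[\Theta,X]\in\Op^{m+1}$. This follows from \eqref{lapl}, the estimate for $[\nabla_a,X]$, and \eqref{orders}. Finally, $\Theta$ commutes with $\sgn B_j$, and its commutators with $h$ and with smooth functions of $\theta$ lie in $\Op^1$. The product rule gives $[\Theta,\cD^{\rm mod}]\in\Op^2$.

\paragraph{C. Proof of (b).}
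We square \eqref{model} and use \eqref{hor} and \eqref{lapl}, together with \eqref{left} for $r<0$. This gives
$$
(\cD^{\rm mod})^2\equiv\Delta^h+\Lambda^2+h^2\Phi^2+2h\Psi\pmod{\Op^1},
$$
where $\Psi=\Lambda\oplus\Lambda$ for $r>0$ and $\Psi=|B_j|\oplus\Lambda$ for $r\le0$. Here $h\Psi\ge0$ and $\Lambda^2\ge c\,\Theta^v$ with $c>0$. For the sections under consideration, $h^2\Phi^2u=h^2u$. Therefore,
$$
\|\cD^{\rm mod}u\|^2\ge c'\|u\|_1^2-C\|u\|_1\|u\|,\qquad c'>0,
$$
which implies \eqref{apriori}.

\paragraph{D. Proof of (c) and (d).}
Let $T=P\widetilde aP+K$, where $a$ and $K$ are smooth. The family $X=\widetilde a\oplus T$ is Clifford-linear of order $0$, so that $[D^h,X]\in\Op^0$. By \eqref{orders}, $[\Lambda,X]$ has order $0$. Up to scalar functions of $r$, the entries of $[J,X]$ are
$$
[P,\widetilde a],\qquad T-\widetilde aP,\qquad P\widetilde a-T,\qquad 0,
$$
and all of them have order $-1$. Hence $[\epsilon\Lambda J,X]\in\Op^0$. Finally, $[h\Phi,X]=0$. Indeed, $J=(-1)\oplus(2P-1)$ for $r\ge1$, and $\widetilde a$ commutes with $\sgn B_j$. This proves (c).

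Admissibility of a trivialization does not depend on the metrics, $c$, or $\nabla$. Additional parameters can therefore be adjoined to $x$ in part A, and the same computations prove (d).
\end{proof}

\paragraph{4. Classes in analytic $K$-homology.}
Put $b(t)=t(1+t^2)^{-1/2}$. We use the following form of the argument in \cite{BJ}.

\begin{lemma}\label{bj}
Let $D'$ be self-adjoint in $H'$, and let a bounded operator $T\colon H'\to H$ map a core of $D'$ into $\Dom\cD$. If $\cD T-TD'$ is bounded, then $b(\cD)T-Tb(D')$ is compact.
\end{lemma}

\begin{proof}
We have $b(t)=\pi^{-1}\int_0^\infty\sum_\pm(t+z_\pm)^{-1}ds$, where $z_\pm=\pm i\sqrt{1+s^2}$. For $z=z_\pm$, the operator
$$
(\cD+z)^{-1}T-T(D'+z)^{-1}=-(\cD+z)^{-1}(\cD T-TD')(D'+z)^{-1}
$$
is compact and has norm $O((1+s^2)^{-1})$.
\end{proof}

Taking $D'=\cD$ and $T=\varrho(a)$, we see that $(H,\varrho,b(\cD))$, with the Clifford action of $U$, defines a class $[\cD]\in KK^G_\nu(\cA,\C)$.

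A function $f\in C(\cM)$ multiplies the components of $a\in\cA$ by its pullbacks under the maps $V_j\to M_j\to\cM$. This preserves \eqref{algebra}, since $f$ is constant on each link. Thus $C(\cM)$ acts on $\cA$ by central multipliers, and we have homomorphisms
$$
m_j\colon\cA_j\otimes C_0(\cM_j)\longrightarrow\cA,\qquad a\otimes f\longmapsto(fa^0,\dots,fa^j,0,\dots,0).
$$
Set
$$
\Delta_j=m_j^*[\cD]\in KK^G_\nu(\cA_j\otimes C_0(\cM_j),\C).
$$
The product with $\Delta_k$ is a mapping
\begin{equation}\label{tau}
\tau\colon K^G_*(\cA)\longrightarrow K_G^{*+\nu}(C(\cM)).
\end{equation}
It takes an invariant projection $p\in\Mat(N,\cA)$ to the class of the twisted Dirac operator $\varrho(p)b(\cD)\varrho(p)$ on $\varrho(p)H^N$, where $f$ acts as $\varrho(fp)$.

\section{Poincar\'e isomorphism}

\paragraph{1. Main theorem.}
We call $\Delta\in KK^G_\nu(\cB\otimes\cB',\C)$ a \emph{duality class} if the product with $\Delta$ is a bijection
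$$
KK^G_*(N,N'\otimes\cB)\longrightarrow KK^G_{*+\nu}(N\otimes\cB',N')
$$
for all separable $G$-$C^*$-algebras $N$ and $N'$. This is duality in the tensor category $KK^G$, and so the condition is symmetric in $\cB$ and $\cB'$.

\begin{theorem}\label{main}
For every compact stratified $G$-manifold $\cM$ and every choice of data, all the classes $\Delta_j$ are duality classes. In particular, the mappings \eqref{new} and \eqref{tau} defined by $\Delta_k$ are isomorphisms, and so is the mapping $K_G^*(\cM)\to K_G^{*+\nu}(\cA)$.
\end{theorem}

\begin{proof}
1. We start from the smooth case. Let $C_\tau(X)$ be the algebra of sections of the Clifford bundle of $X$ vanishing at infinity. We use two theorems of Kasparov.
\begin{itemize}
\item If $X$ is a compact Riemannian $G$-manifold with boundary and $X^\circ$ is its interior, then the pullback of the Dirac class in $KK^G(C_\tau(X^\circ),\C)$ under the multiplication $C_\tau(X)\otimes C_0(X^\circ)\to C_\tau(X^\circ)$ is a duality class (\cite[Sec.~4]{Kas88}; see also \cite{EEK} and \cite[Sec.~7]{EM}).
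\item If $V\to X$ is a Euclidean $G$-bundle, then the fiberwise Dirac class is a $C(X)$-linear $KK^G$-equivalence from $C_\tau(V)$ to $C_\tau(X)$ (the Thom isomorphism \cite[Sec.~5]{Kas80}). Its product with the Dirac class of the base is the Dirac class of the total space.
\end{itemize}
The first assertion remains true if $X$ has corners, because rounding them replaces both algebras by homotopy equivalent ones, compatibly with multiplication.

Let $E_j=\bigwedge\Xi_j$, viewed as a Clifford module over $\Xi_j$ graded by its volume element. Let $\cB_j$ be the algebra of $C_0$-sections over $V_j$ of the bundle of endomorphisms of $E_j$ commuting with $c(\Xi_j)$, and let $\cB_j^\circ=C_0(S_j)\cB_j$. The Dirac operator of $E_j$ on the total space $\widehat V_j$ defines a class $[D_{E_j}]\in KK^G_\nu(\cB_j^\circ,\C)$. Since $\Xi_j$ is oriented and has even rank, the grading of its Clifford algebra is implemented by the volume element. This gives a $C(M_j)$-linear graded Morita equivalence between $\cB_j$ and $C_\tau(V_j)\gt Cl(U)$, under which the Dirac classes correspond up to sign. Hence the pullback of $[D_{E_j}]$ to $\cB_j\otimes C_0(S_j)$ is a duality class.

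2. The algebra $I_j^\circ=C_0(S_j)I_j$ embeds in $\cA$ as a set of tuples whose only nonzero component is the $j$th. Let us compute the restriction of $[\cD]$ to it.

Suppose that $j\ge1$. Let $\sigma_1,\sigma_2$ be the odd Pauli matrices. We make $E'=E_j\gt\C^{1|1}$ a module over $\Xi_j'$ by setting $c(dr)=\sigma_1$; then $\epsilon=\pm\sigma_2$ on $E'$. In $H'=L^2(\widehat V_j\times\R,E')$, consider the operator
$$
D'=D_{E_j}-i\sigma_1\frac{\partial}{\partial r}+r\epsilon.
$$
It is the exterior product of $D_{E_j}$ by an oscillator of index $\pm1$, and so $[D']=\pm[D_{E_j}]$.

The $C_0$-sections over $V_j$ of the bundle of Clifford-linear maps $E'\to\im P_j$ form a $C(M_j)$-linear imprimitivity bimodule $\mathcal X$ between $I_j$ and $\cB_j$. Put $\mathcal X^\circ=C_0(S_j)\mathcal X$. Each $\xi\in\mathcal X^\circ$ defines a multiplication operator $T_\xi$ from $H'$ to the last summand in \eqref{space}. We embed this summand in $H$ by using the first summand in \eqref{space} and the even line in $\C^{1|1}$ at all later steps. Then $\xi\otimes u\mapsto T_\xi u$ identifies $\mathcal X^\circ\otimes_{\cB_j^\circ}H'$ with $\overline{\varrho(I_j^\circ)H}$.

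Let $\xi$ be smooth with values in the $H^\infty$-space of the link and compactly supported in $V_j|_{S_j}$. Such sections are dense in $\mathcal X^\circ$. We claim that $\cD T_\xi-T_\xi D'$ is bounded. On the support of $\xi$ we have $r_l<0$ for all $l>j$, and so $\cD$ differs there from \eqref{model} only by the bounded terms $\mu$ of the later steps. Next, $\epsilon\Lambda JT_\xi$ is bounded, because $\Lambda\xi$ is. Since $\xi$ is Clifford-linear, the operator $D^hT_\xi-T_\xi(D'-r\epsilon)$ contains no derivatives of $u$ and is bounded as well. Finally, on the Hardy space in the second copy of $\cH$, we have $h\Phi=h(r)\sgn(r)\epsilon$, which differs from $r\epsilon$ by a bounded operator. This proves the claim.

By Lemma~\ref{bj}, $b(\cD)T_\xi-T_\xi b(D')$ is compact for all $\xi\in\mathcal X^\circ$. This is the connection condition characterizing the Kasparov product with an imprimitivity bimodule. Hence
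\begin{equation}\label{local}
[\cD]\big|_{I_j^\circ}=\pm[\mathcal X^\circ]\otimes_{\cB_j^\circ}[D_{E_j}].
\end{equation}
For $j=0$, the same argument with $E'=E_0$ and $D'=D_{E_0}$, and without the variable $r$, gives \eqref{local} with the plus sign; here one uses the boundedness of $\widehat c(\lambda)$ on the support of $\xi$.

Let $\Delta_j'$ be the pullback of $[\cD]$ under the multiplication $I_j\otimes C_0(S_j)\to I_j^\circ\subset\cA$. By \eqref{local}, step 1, and the $C(M_j)$-linearity of $\mathcal X$, the class $\Delta_j'$ is a duality class.

3. We now argue by induction on $j$, starting from $\Delta_0=\Delta_0'$. Let $\partial$ and $\partial'$ be the classes in $KK_1^G$ of \eqref{ext} and of the extension
\begin{equation}\label{ext2}
0\to C_0(\cM_{j-1})\longrightarrow C_0(\cM_j)\longrightarrow C_0(S_j)\to0,
\end{equation}
respectively. The homomorphism $m_j$ vanishes on $I_j\otimes C_0(\cM_{j-1})$ and so factors through the quotient $\mathcal Q$ of $\cA_j\otimes C_0(\cM_j)$ by this ideal. There is an equivariantly semisplit extension
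$$
0\to\bigl(I_j\otimes C_0(S_j)\bigr)\oplus\bigl(\cA_{j-1}\otimes C_0(\cM_{j-1})\bigr)\to\mathcal Q\to\cA_{j-1}\otimes C_0(S_j)\to0.
$$
Its class has the components $\partial\otimes1$ and $1\otimes\partial'$, as is seen by factoring out either summand of the ideal. The product of this class with the inclusion of the ideal in $\mathcal Q$ is zero. The pullback of $[\cD]$ to $\mathcal Q$ restricts to $\Delta_j'$ and $\Delta_{j-1}$ on the two summands. Thus (cf.\ \cite[Sec.~1]{DL})
\begin{equation}\label{bdry}
(\partial\otimes1)\cdot\Delta_j'+(1\otimes\partial')\cdot\Delta_{j-1}=0.
\end{equation}

4. Write $\mathcal F_*(\cB)=KK^G_*(N,N'\otimes\cB)$ and $\mathcal G_*(X)=KK^G_{*+\nu}(N\otimes C_0(X),N')$. The exact sequences of \eqref{ext} and \eqref{ext2} form the rows of the diagram
$$
\begin{array}{ccccccccc}
\to&\mathcal F_*(I_j)&\to&\mathcal F_*(\cA_j)&\to&\mathcal F_*(\cA_{j-1})&\to&\mathcal F_{*+1}(I_j)&\to\\
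&\downarrow{\scriptstyle\Delta_j'}&&\downarrow{\scriptstyle\Delta_j}&&\downarrow{\scriptstyle\Delta_{j-1}}&&\downarrow{\scriptstyle\Delta_j'}&\\
\to&\mathcal G_*(S_j)&\to&\mathcal G_*(\cM_j)&\to&\mathcal G_*(\cM_{j-1})&\to&\mathcal G_{*+1}(S_j)&\to
\end{array}
$$
The first two squares commute by the definition of $m_j$, and the third commutes up to sign by \eqref{bdry}. The five lemma shows that $\Delta_j$ is a duality class.
\end{proof}

\paragraph{2. Obstruction to extending the Dirac class, and unital duals.}
Now let $G$ be trivial, let $M$ be oriented, and let $\dim M_j\le n-2$ for $j\ge1$. Take $\nu\equiv n\pmod2$, $V_0=0$, and a module $E$ graded by $\omega$. Then $\cA_0$ is the unital algebra of sections of a bundle of matrix algebras; it is $C(M)$ if $E$ is a spinor bundle. A matrix projection $p^0$ over $\cA_0$ defines a Clifford module $\im p^0$. Let $[D_{p^0}]\in K^\nu(C_0(S_0))$ be the class of its Dirac operator. Recall that a projection is \emph{full} if it lies in no proper closed ideal.

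\begin{proposition}\label{obst}
{\rm(a)} Suppose that $p^0$ vanishes nowhere. A class $z\in K^\nu(C(\cM))$ restricts to $[D_{p^0}]$ on $S_0$ if and only if $z=\tau[p]$ for some full matrix projection $p$ over $\cA$ whose leading component is $p^0\oplus0$.

{\rm(b)} There always exist $p^0$ and $z$ with these properties. Consequently, $C(\cM)$ has a unital dual $p\Mat(N,\cA)p$, and every class in $K^\nu(C(\cM))$ is a difference of classes of twisted Dirac operators $\varrho(q)b(\cD)\varrho(q)$.
\end{proposition}

In the situation of \cite{NSS}, the class $[D_{p^0}]$ with $p^0=1$ extends to $\cM$ exactly when \eqref{old} holds, as is shown there. Assertion (a) is an analog, for any depth, of the existence theorem for spectral sections \cite{MP}.

\begin{proof}
1. The product with $\Delta_0$ takes $[p^0]$ to $[D_{p^0}]$. By Theorem~\ref{main}, $z$ restricts to $[D_{p^0}]$ if and only if $\tau^{-1}z$ maps to $[p^0]\in K_0(\cA_0)$. Hence (a) follows by induction from the following assertion: if $p$ is a full projection over $\cA_{j-1}$ with leading component $p^0\oplus0$ and $w\in K_0(\cA_j)$ maps to $[p]$, then $w$ is the class of a full projection lifting $p\oplus0$.

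2. First, $P_j\widetilde pP_j$ is noncompact at every point $(x,\lambda)$. Indeed, $\dim L_x\ge1$, and in the interior of $L_x$ the operator $A$ is a differential operator with symbol $\epsilon c(\eta)$, while $\widetilde p$ is a nonzero bundle projection commuting with this symbol. Conjugating by a unitary close to $1$, we may assume in this step that $p^0$ is smooth near some interior point of $L_x$. Near this point, choose a function $\psi$ with $|d\psi|=1$. After changing the sign of $\psi$ if necessary, we find a smooth section $u\ne0$ with small support such that $\widetilde pu=u$ and $\epsilon c(d\psi)u=u$. The sections $u_t=e^{it\psi}u$ tend weakly to zero as $t\to+\infty$, and $(A-t)u_t$ is bounded. Hence $(1-P_j)u_t\to0$ and $P_j\widetilde pP_ju_t-u_t\to0$.

3. Write $w=[q]-[1_m]$, where $q$ is a projection over the unitization of $\cA_j$. After stabilization and conjugation by a lifted unitary, we can assume that $q$ lifts $p\oplus0\oplus1_m$. Put $v=q\iota$, where $\iota$ is the inclusion of the last block. Then $v^*v-1\in\Mat(m,I_j)$. We shall perturb $v$ by a matrix over $I_j$, keeping $qv=v$, so as to make $v^*v$ invertible.

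Consider the $j$th components as norm continuous families on the multiplicity spaces. The family $e=q-vv^*$ is equal to $P_j\widetilde pP_j\oplus0$ modulo compact operators. So $e$ is noncompact, whereas $e^2-e$ and $v^*e$ are compact. Over a small ball in $V_j$, we can cut the spectrum of $e$ at a point of $(0,1)$. This gives a continuous projection $e'\le q$ of infinite rank such that $v^*e'$ is compact, and the latter property persists under our perturbations of $v$.

Since $1-v^*v$ is compact and vanishes at infinity, there are finitely many such balls, real functions $\phi_l$ compactly supported in them, and continuous families $\Pi_l$ of finite rank projections such that
$$
v^*v+\sum_l\phi_l^2\Pi_l\ge\tfrac12.
$$
Trivialize $\im\Pi_l$ and $\im e'$ over the $l$th ball, and take constant isometries $u_s\colon\im\Pi_l\to\im e'$, $s=1,2,\dots$, with mutually orthogonal ranges. Then $v^*u_s\to0$ uniformly on the support of $\phi_l$. Replacing $v$ by $v+\phi_lu_s\Pi_l$ with large $s$ therefore adds $\phi_l^2\Pi_l$ to $v^*v$, up to an arbitrarily small error. Doing so for each $l$ in turn, we make $v^*v$ invertible.

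The projection $q-v(v^*v)^{-1}v^*$ lifts $p\oplus0$ and has class $w$. Its $j$th component vanishes nowhere by step 2, and so the ideal that it generates contains $I_j$. Since $p$ is full, this projection is full. This proves (a).

4. The singular set has dimension at most $n-2$, so the orientation defines a fundamental class $[\cM]\in H_n(\cM;\mathbb Q)$. The homological Chern character is a rational isomorphism. Hence there is a class $z\in K^\nu(C(\cM))$ with $\operatorname{ch}z=d\,[\cM]$ for some integer $d>0$. Let $w$ be the image of $\tau^{-1}z$ in $K_0(\cA_0)$. On a ball in $S_0$, the Dirac operator of an irreducible module graded by $\omega$ gives the generator of $K$-homology determined by the orientation, up to a universal sign. Thus $w$ has constant rank $\pm d$, and we can make the rank positive by changing the sign of $z$.

Write $w=[q]-[1_m]$. For large $s$, the module defined by $1_{sm}$ embeds in that defined by the sum of $s$ copies of $q$. Indeed, the fiberwise isometric embeddings form a bundle of Stiefel manifolds, which are $2sd$-connected. Hence $sw=[p^0]$ for a nowhere vanishing projection $p^0$, and $sz$ restricts to $[D_{p^0}]$.

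By (a), there is a full projection $p\in\Mat(N,\cA)$. The unital algebra $p\Mat(N,\cA)p$ is Morita equivalent to $\cA$ and is therefore dual to $C(\cM)$. Its $K_0$-group consists of differences of classes of projections, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMP}
P.~Albin, \'E.~Leichtnam, R.~Mazzeo, and P.~Piazza, The signature package on Witt spaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{45} (2012), 241--310.

\bibitem{AM}
P.~Albin and R.~Melrose, Resolution of smooth group actions, arXiv:1012.5765.

\bibitem{BJ}
S.~Baaj and P.~Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, \emph{C. R. Acad. Sci. Paris} \textbf{296} (1983), 875--878.

\bibitem{Bun}
U.~Bunke, Index theory, eta forms, and Deligne cohomology, \emph{Mem. Amer. Math. Soc.} \textbf{198} (2009).

\bibitem{CI}
E.~Christensen and C.~Ivan, Extensions and degenerations of spectral triples, \emph{Comm. Math. Phys.} \textbf{285} (2009), 925--955.

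\bibitem{Con}
A.~Connes, Non-commutative differential geometry, \emph{Publ. Math. IH\'ES} \textbf{62} (1985), 41--144.

\bibitem{DL}
C.~Debord and J.-M.~Lescure, $K$-duality for stratified pseudomanifolds, \emph{Geom. Topol.} \textbf{13} (2009), 49--86.

\bibitem{DLR}
C.~Debord, J.-M.~Lescure, and F.~Rochon, Pseudodifferential operators on manifolds with fibred corners, \emph{Ann. Inst. Fourier} \textbf{65} (2015), 1799--1880; arXiv:1112.4575.

\bibitem{EEK}
S.~Echterhoff, H.~Emerson, and H.~J.~Kim, $KK$-theoretic duality for proper twisted actions, \emph{Math. Ann.} \textbf{340} (2008), 839--873.

\bibitem{EM}
H.~Emerson and R.~Meyer, Dualities in equivariant Kasparov theory, \emph{New York J. Math.} \textbf{16} (2010), 245--313.

\bibitem{HKT}
N.~Higson, G.~Kasparov, and J.~Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, \emph{Adv. Math.} \textbf{135} (1998), 1--40.

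\bibitem{Kas80}
G.~G.~Kasparov, The operator $K$-functor and extensions of $C^*$-algebras, \emph{Math. USSR Izv.} \textbf{16} (1981), 513--572.

\bibitem{Kas88}
G.~G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} \textbf{91} (1988), 147--201.

\bibitem{MP}
R.~Melrose and P.~Piazza, Families of Dirac operators, boundaries and the $b$-calculus, \emph{J. Differential Geom.} \textbf{46} (1997), 99--180.

\bibitem{NSS}
V.~E.~Nazaikinskii, A.~Yu.~Savin, and B.~Yu.~Sternin, Poincar\'e isomorphism in $K$-theory on manifolds with edges, arXiv:0711.4379.

\bibitem{NSS2}
V.~E.~Nazaikinskii, A.~Yu.~Savin, and B.~Yu.~Sternin, Homotopy classification of elliptic operators on stratified manifolds, \emph{Izv. Math.} \textbf{71} (2007), 1167--1192.

\end{thebibliography}

\end{document}
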